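\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\begin{document}

\title{Homogeneous curves and torsion-free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how hard it is to recognise a homogeneous continuum. The
homogeneous subcontinua of $\RR^3$ form a complete analytic set, and so do the
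one-dimensional ones among them. We also construct a one-dimensional
counterpart of the Pontryagin dual of a torsion-free abelian group. It follows
that homogeneous curves are at least as hard to classify up to homeomorphism as
countable graphs are up to isomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A \emph{continuum} is a non-empty compact connected metrizable space, and a
\emph{curve} is a continuum of dimension one. A space is \emph{homogeneous} if
its homeomorphisms act transitively on it. Hoehn and Oversteegen~\cite{HO}
finished a line of research opened by Knaster and Kuratowski in 1920 when they
proved that a homogeneous plane continuum is a point, a circle, a pseudo-arc or
a circle of pseudo-arcs. The next case is that of homogeneous curves, all of
which embed in $\RR^3$. Their classification is a long-standing problem; see
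\cite{Rog92} and the introduction of~\cite{HO}.

We prove that this problem has no Borel solution. \emph{Homogeneity of a curve
is a complete analytic property}, and \emph{homeomorphism of homogeneous curves
is at least as complicated as isomorphism of countable graphs}. The first result
also settles the complexity of the class of all homogeneous continua, closing
the gap between the bounds of Krupski~\cite{Kru}.

Our starting point is an idea of Lupini, Melnikov and Nies~\cite{LMN}, who used
the first \v{C}ech cohomology group to carry complexity from discrete groups to
connected spaces. Their spaces are compact groups, and the complicated ones have
infinite dimension. Most of our work goes into bringing the dimension down to
one while keeping both the cohomology and the symmetries.

Subsections~\ref{ss:dst} and~\ref{ss:dual} give the background. The two main
results are stated in Subsections~\ref{ss:first} and~\ref{ss:second}, and their
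consequences in Subsection~\ref{ss:cons}. Subsection~\ref{ss:open} lists what
remains open.

\subsection{The complexity of recognition and classification}\label{ss:dst}
The non-empty compact subsets of a cube $[0,1]^n$, $1\le n\le\omega$, form a
compact space under the Hausdorff metric, called the hyperspace. A class of
continua thus has a descriptive complexity. A class that can be characterised
by countably many tests on finite approximations is Borel. At the other extreme,
an analytic set is \emph{complete} if every analytic subset of the Cantor space
is a continuous preimage of it. Such a set is not Borel. The standard example is
the set of trees with an infinite branch, inside the compact space $\Tr$ of
non-empty subtrees of $\NN^{<\NN}$; see~\cite{Kec}.

Krupski~\cite{Kru} proved that the homogeneous continua in a cube form an
analytic set. His lower bound is a closed copy of the space
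$c_0\subseteq\RR^\NN$, which shows that the set is not $G_{\delta\sigma}$. These
bounds leave open whether it is Borel, and we know of no later improvement.

Classification problems are compared by Borel reductions, that is, by Borel maps
which preserve and reflect the equivalence in question. Homeomorphism is known
to be complicated for continua in general~\cite{CG}, and already for
dendrites~\cite{CDM}. Those proofs store information at distinguished points,
which a homogeneous space does not have.

\subsection{Duality and \v{C}ech cohomology}\label{ss:dual}
Let $G$ be a countable torsion-free abelian group and let $\TT=\RR/\ZZ$. The
dual $\widehat G=\Hom(G,\TT)$ is a homogeneous continuum, and its first
\v{C}ech cohomology group $H^1(\widehat G)$ is isomorphic to $G$; see
\cite[Chapter~8]{HM}. So the bare space $\widehat G$ remembers $G$. This is what
allows the authors of~\cite{LMN} to turn examples about groups into examples
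about spaces.

Isomorphism of countable torsion-free abelian groups is complete
analytic~\cite{DM}, and Paolini and Shelah~\cite{PS} proved that isomorphism of
countable graphs is Borel reducible to it. Hence homogeneous continua of
infinite dimension are hard to classify. But the dimension of $\widehat G$ is
the rank of $G$, so the only curves obtained in this way are the circle and the
solenoids. Moreover, duals are always homogeneous, so they give no lower bound
for the recognition problem.

\subsection{Recognising homogeneous curves: the first main result}\label{ss:first}

\begin{theorem}\label{thm:rec}
There is a continuous map $T\mapsto Y_T$ from $\Tr$ to the hyperspace of
$[0,1]^3$ such that every $Y_T$ is a curve, and $Y_T$ is homogeneous if and only
if $T$ has an infinite branch.
\end{theorem}

Each $Y_T$ is fibred over the Menger curve, with Cantor sets as fibres. A branch
of $T$ provides an integer solution of an infinite linear system, and from this
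solution we build the missing homeomorphisms. If there is no branch, a single
class in $H^1(Y_T)$ obstructs homogeneity.

Inverse limits of irregular coverings have been a source of non-homogeneous
spaces since the work of Schori~\cite{Sch}. Trees were coded into the integral
\v{C}ech homology of compacta by Hoyrup, Kihara and Selivanov~\cite{HKS}. The
main difficulty here is to prove homogeneity when a branch exists.

\subsection{Duality in dimension one: the second main result}\label{ss:second}
Write $\ZZ^{(\NN)}$ for the free abelian group of countably infinite rank.

\begin{theorem}\label{thm:dual}
To every countable torsion-free abelian group $G$ one can assign, in a Borel
way, a homogeneous curve $X_G\subseteq[0,1]^3$ such that:
\begin{enumerate}
\item $H^1(X_G)\cong G\oplus\ZZ^{(\NN)}$;
\item $X_G$ and $X_H$ are homeomorphic if and only if
$G\oplus\ZZ^{(\NN)}\cong H\oplus\ZZ^{(\NN)}$.
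\end{enumerate}
\end{theorem}

The closest earlier constructions are those of Case~\cite{Case} and
Rogers~\cite{Rog84}. Rogers pulled solenoids back along a map from the Menger
curve to the circle, and obtained uncountably many homogeneous curves. This is
essentially the rank one case of our construction. Prajs~\cite{Pra} used other
towers of coverings of the Menger curve to build an arcwise connected homogeneous
curve that is not locally connected.

Both main theorems rest on Proposition~\ref{prop:ext}. It is an equivariant
version, for zero-dimensional sets, of the extension theorem of Mayer,
Oversteegen and Tymchatyn~\cite{MOT}. Free actions of compact zero-dimensional
groups on Menger compacta were studied by Ageev~\cite{Age}. We need groups such
as $\ZZ^\NN$, which are not locally compact.

\subsection{Consequences}\label{ss:cons}
Theorem~\ref{thm:rec} decides the Borelness of the recognition problem in every
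ambient dimension.

\begin{corollary}\label{cor:rec}
The set of homogeneous continua in $[0,1]^n$ is Borel for $n\le2$, and is
complete analytic for $3\le n\le\omega$. The same holds for the set of
homogeneous curves.
\end{corollary}

Theorem~\ref{thm:dual} shows that classification stays hard even when
homogeneity is promised.

\begin{corollary}\label{cor:class}
There is a Borel map from countable graphs to homogeneous curves in $[0,1]^3$
under which two graphs are isomorphic if and only if their curves are
homeomorphic. In particular, no Borel relation on the hyperspace agrees with
homeomorphism on the homogeneous curves.
\end{corollary}

\subsection{The remaining cases}\label{ss:open}
Corollary~\ref{cor:class} is only a lower bound. We do not know whether
homogeneous curves can be classified by countable structures. We also do not
know whether the \emph{locally connected} homogeneous continua form a Borel set.
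They do in dimension one, where there are only the circle and the Menger
curve~\cite{And}.

\section{Preliminaries}

\subsection{Standard facts}
All spaces are separable and metrizable, and all maps are continuous unless they
are said to be Borel. For compact $X$ we identify the countable group $H^1(X)$
with the group of homotopy classes of maps $X\to\TT$. A map into $\TT$ from an
inverse limit of compacta is homotopic to one that factors through a term of the
sequence. A connected and locally connected Polish space is path connected and
locally path connected.

We use three facts of dimension theory~\cite{Eng}. A map of compacta with
zero-dimensional fibres does not lower dimension. A one-dimensional compactum
embeds in $[0,1]^3$. A map from a closed subset of a curve to a connected finite
graph extends over the curve.

\begin{theorem}[Effros \cite{Eff}]\label{thm:effros}
Let $X$ be a homogeneous compact metric space and $\varepsilon>0$. There is
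$\delta>0$ such that, whenever $d(x,y)<\delta$, some homeomorphism of $X$ that is
$\varepsilon$-close to the identity takes $x$ to $y$.
\end{theorem}

\subsection{The Menger curve}
Let $M$ be the Menger sponge. A \emph{Menger curve} is a space homeomorphic to
$M$. A closed subset $A$ of a locally connected continuum is \emph{locally
non-separating} if $U\setminus A$ is non-empty and connected for every non-empty
connected open set $U$. It suffices to check this for arbitrarily small
connected open neighbourhoods of each point of $A$, so the property is local. It
passes to closed subsets and to finite unions. We call $A$ \emph{thin} if it is
locally non-separating and zero-dimensional, or empty.

\begin{theorem}[Anderson \cite{And}, Bestvina \cite{Bes}]\label{thm:char}
For a locally connected curve $N$ the following are equivalent:
\begin{enumerate}
\item $N$ is a Menger curve;
\item every singleton is thin, and no non-empty open subset of $N$ embeds in the
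plane;
\item any two paths in $N$ can be uniformly approximated by paths with disjoint
images.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mayer, Oversteegen and Tymchatyn \cite{MOT}]\label{thm:MOT}
Every homeomorphism between closed locally non-separating subsets of two Menger
curves extends to a homeomorphism between the curves.
\end{theorem}

\section{Bundles over the Menger curve}

\subsection{Bundles and depth}
Let $\La$ be a topological group with a fixed sequence
$\La_0\ge\La_1\ge\cdots$ of open normal subgroups of countable index, such that
$\La=\varprojlim\La/\La_n$. This includes countable discrete groups, with all
$\La_n$ trivial. Our main example is $\Gamma\times\ZZ^\NN$ with $\Gamma$
discrete. There $\La_n$ consists of the pairs $(1,\la)$ such that $\la_i=0$ for
$i<n$.

\begin{definition}
A \emph{$\La$-bundle} over a compact space $B$ is an inverse limit
$E=\varprojlim E_n$, where $E_n\to B$ is a principal $\La/\La_n$-bundle (a
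regular covering, possibly disconnected) and the bonding maps are equivariant
maps over $B$. We write $E|Y$ for the part of $E$ over $Y\subseteq B$.
\end{definition}

The following facts come directly from those for coverings. The space $E$ is
Polish, $\La$ acts freely on it on the right, and the projections to $E_n$ and
to $B$ are open surjections. If $e$ and $e'$ lie in one fibre, then $e'=e\la$
for a unique $\la$, which depends continuously on $(e,e')$. Paths in $B$ lift
uniquely once the initial point is chosen. Over a compact zero-dimensional set
$C$, each $E_n$ has a section and each such section lifts to a section $\sigma$
of $E$. Then $(c,\la)\mapsto\sigma(c)\la$ is a homeomorphism from $C\times\La$
onto $E|C$.

Let $Y\subseteq B$ be non-empty, connected, locally connected, and open or
closed. We say that $Y$ has \emph{depth at most $n$} if every component of $E|Y$
is $\La_n$-invariant. By path lifting, every component of $E|Y$ projects onto
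$Y$, and these components are translates of one another.

\begin{lemma}\label{lem:depth}\mbox{}
\begin{enumerate}
\item If $Y$ has depth at most $n$, then the components of $E|Y$ are the
preimages of the components of $E_n|Y$. Any larger set of the same kind also has
depth at most $n$.
\item Suppose $B$ is a locally connected continuum. Then $E$ is locally
connected if and only if every non-empty connected open subset of $B$ has finite
depth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By path lifting, a component of $E|Y$ maps onto a component of $E_n|Y$.
Being $\La_n$-invariant, it is the whole preimage. A component over a larger set
contains a component over $Y$. So it meets its $\La_n$-translates, and hence
equals them.

(2) Suppose $E$ is locally connected, and let $W$ be a component of $E|U$ with
$U$ open and connected. Then $W$ is open, so it contains a non-empty
$\La_n$-invariant set for some $n$. Hence $W$ is $\La_n$-invariant, and so are
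its translates, since $\La_n$ is normal. Conversely, the preimages of the sheets
of the $E_m$ over evenly covered connected open sets $U$ form a basis of $E$.
Each is a union of components of $E|U$, and these are open by (1).
\end{proof}

\subsection{The extension property}
Let $E$ and $E'$ be $\La$-bundles over Menger curves $N$ and $N'$. Let
$A\subseteq N$ and $A'\subseteq N'$ be non-empty thin sets. An equivariant
homeomorphism $\varphi\colon E|A\to E'|A'$ is \emph{admissible} if two points of
$E|A$ lie in the same component of $E$ exactly when their images lie in the same
component of $E'$.

\begin{proposition}\label{prop:ext}
If $E$ and $E'$ are locally connected, then every admissible map
$E|A\to E'|A'$ extends to an equivariant homeomorphism $E\to E'$.
\end{proposition}

The proof is given in Section~\ref{sec:ext} and does not depend on the
intervening material. Call a bundle over a Menger curve \emph{full} if it is
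connected and locally connected. Taking $A$ and $A'$ to be singletons, we obtain:

\begin{corollary}\label{cor:unique}
If $E$ and $E'$ are full $\La$-bundles, $e\in E$ and $e'\in E'$, then some
equivariant homeomorphism $E\to E'$ takes $e$ to $e'$.
\end{corollary}

\subsection{Constructing full bundles}
A map $f\colon B\to\TT^\NN$ defines the $\ZZ^\NN$-bundle
\[E_f=\{(m,v)\in B\times\RR^\NN: f(m)=v\bmod\ZZ^\NN\}.\]
Let $\Gamma$ be a free group of finite rank, possibly trivial. Fix a wedge of
circles $R\subseteq M$ with fundamental group $\Gamma$, and a retraction
$r\colon M\to R$. Let $Q\to M$ be the pullback under $r$ of the universal
covering of $R$. It is a connected principal $\Gamma$-bundle.

\begin{lemma}\label{lem:exist}
There is a map $f\colon M\to\TT^\NN$ such that the fibre product
$E=Q\times_M E_f$ is a full $(\Gamma\times\ZZ^\NN)$-bundle.
\end{lemma}

\begin{proof}
Let $U_0=M,U_1,\dots$ be a basis of non-empty connected open sets. We define the
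coordinates $f_i$ of $f$ by recursion. At step $i$, choose pairwise disjoint
simple closed curves $C_{i,k}\subseteq U_k$ for $k\le i$, so small that
$r,f_0,\dots,f_{i-1}$ are null-homotopic on them. Let $f_i\colon M\to\TT$ have
degree one on each of them.

Let $W$ be a component of $E|U_k$. Its stabiliser is a closed subgroup. Lifting
$C_{i,k}$ for $i\ge k$, we see that it contains an element $(1,\la)$ with
$\la_i=1$ and $\la_j=0$ for $j<i$. These elements generate a dense subgroup of
$\La_k$. So $U_k$ has depth at most $k$, and $E$ is locally connected by
Lemma~\ref{lem:depth}. Since $M$ has depth $0$ and $E_0=Q$ is connected, $E$ is
connected.
\end{proof}

\subsection{Associated curves}
Let $E$ be a full $\La$-bundle, and let $\La$ act continuously on a non-empty
compact zero-dimensional space $Z$. Define $E\times_\La Z$ to be the quotient of
$E\times Z$ by the relation $(e\la,z)\sim(e,\la z)$. We write $[e,z]$ for the
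class of $(e,z)$.

\begin{lemma}\label{lem:assoc}\mbox{}
\begin{enumerate}
\item The space $E\times_\La Z$ is a one-dimensional compactum. It is connected
if some orbit in $Z$ is dense.
\item Its paths are exactly the maps $x\mapsto[e(x),z]$, where $e$ is a path in
$E$ and $z\in Z$ is fixed.
\item Let $Z\to S$ be an invariant map onto a compact space, with fibres $Z_s$.
Then there are copies of the spaces $E\times_\La Z_s$ in $[0,1]^3$ that depend
on $s$ in a Borel way. They depend continuously on $s$ if $Z\to S$ is the
projection of a product.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\sim$ is closed and the quotient map is open, so the quotient is
Hausdorff. Map the Cantor set onto the base and lift this map to $E$. Its image
is a compact set $K\subseteq E$ that meets every fibre. The quotient is the image
of $K\times Z$, so it is compact and metrizable. Its projection to the base has
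fibres homeomorphic to $Z$, so its dimension is at most one. It contains the
non-degenerate connected set $\{[e,z]:e\in E\}$, which is dense if the orbit of
$z$ is. This proves (1).

Given a path in the quotient, lift its projection to a path $e$ in $E$. The map
$(x,z)\mapsto(x,[e(x),z])$ is injective on the compact space $[0,1]\times Z$, so
it is an embedding. Thus the given path is $[e(x),z(x)]$ with $z(x)$ continuous,
and hence constant. This proves (2).

For (3), embed $E\times_\La Z$ in $[0,1]^3$ and take the images of the sets
$K\times Z_s$. The map $s\mapsto Z_s$ is upper semicontinuous, hence Borel, and
it is continuous for a product.
\end{proof}

\begin{lemma}\label{lem:hom}
Suppose that for all $z,z'\in Z$ there are a homeomorphism $g$ of $Z$ with
$g(z)=z'$ and an automorphism $\alpha$ of $\La$, mapping each $\La_n$ onto
itself, such that $g\la g^{-1}$ acts as $\alpha(\la)$ for every $\la\in\La$.
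Then $E\times_\La Z$ is homogeneous.
\end{lemma}

\begin{proof}
Fix $[e,z]$ and $[e',z']$, and choose $g$ and $\alpha$ as above. With the new
action $(x,\la)\mapsto x\alpha(\la)$, the space $E$ is again a full
$\La$-bundle. By Corollary~\ref{cor:unique} there is a homeomorphism $\Phi$ of
$E$ with $\Phi(e)=e'$ and $\Phi(x\la)=\Phi(x)\alpha(\la)$. The homeomorphism
$\Phi\times g$ respects $\sim$ in both directions. The induced homeomorphism
takes $[e,z]$ to $[e',z']$.
\end{proof}

\section{Recognising homogeneity: proof of Theorem~\ref{thm:rec}}

\subsection{Informal explanation of the proof}
Let $\ZZ_2$ denote the $2$-adic integers. We let a generator $t$ act on
$\ZZ_2\times\ZZ_2$ by the shear $(a,b)\mapsto(a,b+a)$. Conjugating $t$ by a
translation changes it by a vertical translation. If every vertical translation
is realised by a central element of $\La$, then this change comes from an
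automorphism of $\La$, and Lemma~\ref{lem:hom} applies.

We use a copy of $\ZZ^\NN$ to supply these translations, subject to linear
constraints that can be met precisely when $T$ has a branch. Without a branch,
some points lie on a loop that winds once around $t$ and others do not. This is
incompatible with Effros' theorem.

\subsection{Formal proof}

\subsubsection{Coding the tree}
As is common in the theory of torsion-free groups, we obtain rigidity from an
irrational $2$-adic number. Fix $\xi\in\ZZ_2\setminus\QQ$ and integers $\xi_j$
with $\xi_j\equiv\xi\pmod{2^j}$. Put $I=\NN\times\NN^{<\NN}$ and
$\Delta=\ZZ^I\times\ZZ^I$. For $T\in\Tr$, define homomorphisms
$\beta\colon\Delta\to\ZZ_2$ and $\rho_T\colon\Delta\to\ZZ_2^I$ by
\[
\beta(y,u)=\sum_n2^ny_{n,\emptyset},\qquad
\rho_T(y,u)_{n,\sigma}=u_{n,\sigma}+\xi y_{n,\sigma}
-\sum_{j:\ \sigma j\in T}(\xi-\xi_j)\,y_{n,\sigma j}.
\]
Modulo $2^k$, each expression depends on finitely many coordinates of $(T,y,u)$.
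So both maps are jointly continuous.

\begin{claim}\label{claim:tree}
If $T$ has an infinite branch, then $\beta(\ker\rho_T)=\ZZ_2$. Otherwise
$\beta(\ker\rho_T)=0$.
\end{claim}

\begin{proof}
Suppose there is a branch, and let $c=\sum_nc_n2^n$ with $c_n\in\{0,1\}$. If
$\sigma$ and $\sigma j$ lie on the branch, put $y_{n,\sigma}=c_n$ and
$u_{n,\sigma}=-c_n\xi_j$. Let all other coordinates be zero. Then
$\rho_T(y,u)=0$ and $\beta(y,u)=c$.

Conversely, suppose $\rho_T(y,u)=0$, $\sigma\in T$ and $y_{n,\sigma}\ne0$. Since
$\xi$ is irrational, $u_{n,\sigma}+\xi y_{n,\sigma}\neq0$. So
$y_{n,\sigma j}\ne0$ for some $\sigma j\in T$. If $\beta(y,u)\ne0$, we can start
this process at the root and obtain an infinite branch.
\end{proof}

\subsubsection{Construction}
Let $\Gamma$ be the free group on $s$ and $t$, and let
$\La=\Gamma\times\Delta$, where we identify $\Delta$ with $\ZZ^\NN$. Let
$\deg\colon\La\to\ZZ$ be the exponent sum of $t$. For each $T$, let $\La$ act on
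$Z=\ZZ_2\times\ZZ_2\times\ZZ_2^I$ by
\begin{align*}
s(a,b,w)&=(a+1,\,b,\,w),\\
t(a,b,w)&=(a,\,b+a,\,w),\\
\la(a,b,w)&=(a,\,b+\beta(\la),\,w+\rho_T(\la))\qquad(\la\in\Delta).
\end{align*}
The maps in the third line commute with those in the first two, so this is an
action. Let $E$ be the full $\La$-bundle of Lemma~\ref{lem:exist}, and put
$Y_T=E\times_\La Z$.

\subsubsection{Verification}
The commutator $tst^{-1}s^{-1}$ adds $1$ to $b$, and $(0,u)\in\Delta$ adds $u$
to $w$. So the orbit of $0$ contains $\ZZ\times\ZZ\times\ZZ^I$, and is dense.
Hence $Y_T$ is a curve. The actions combine to a continuous action on
$\Tr\times Z$. By Lemma~\ref{lem:assoc}(3) we may take $Y_T\subseteq[0,1]^3$,
depending continuously on $T$.

\begin{claim}
If $T$ has an infinite branch, then $Y_T$ is homogeneous.
\end{claim}

\begin{proof}
The translations of the group $Z$ act transitively on it. Let $g$ be the
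translation by $(c,b_0,w_0)$. It commutes with $s$ and with $\Delta$, and
\[gtg^{-1}(a,b,w)=(a,\,b+a-c,\,w).\]
By Claim~\ref{claim:tree} there is $\la_c\in\ker\rho_T$ with $\beta(\la_c)=-c$.
So $gtg^{-1}$ acts as $(t,\la_c)$. The automorphism
$\alpha(\gamma,\la)=(\gamma,\la+\deg(\gamma)\la_c)$ fixes $\Delta$ pointwise,
and it agrees with conjugation by $g$ on $s$, $t$ and $\Delta$. Now apply
Lemma~\ref{lem:hom}.
\end{proof}

\begin{claim}
If $T$ has no infinite branch, then $Y_T$ is not homogeneous.
\end{claim}

\begin{proof}
Let $\tau\colon Y_T\to M\to R\to\TT$ be the projection, followed by $r$ and by
the map that collapses the circle of $s$. For $x\in Y_T$, let
$D(x)\subseteq\ZZ$ be the set of degrees of $\tau$ on loops based at $x$. By
Lemma~\ref{lem:assoc}(2), the loops at $[e,z]$ are given by the paths in $E$
from $e$ to points $e\la$ with $\la z=z$. Such a loop has degree $\deg(\la)$.
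Since $E$ is path connected,
\[D([e,z])=\{\deg(\la):\la\in\La,\ \la z=z\}.\]
The point $(0,0,0)$ is fixed by $t$, so $D$ takes the value $\ZZ$.

By induction on word length, every $\gamma\in\Gamma$ acts as
\[(a,b,w)\mapsto(a+l,\ b+\deg(\gamma)a+m,\ w)\]
for some integers $l$ and $m$. Suppose $(\gamma,\la)$ fixes $(\xi,0,0)$. Then
$\rho_T(\la)=0$, so $\beta(\la)=0$ by Claim~\ref{claim:tree}. Hence
$\deg(\gamma)\xi+m=0$, which forces $\deg(\gamma)=0$. So $D$ also takes the
value $\{0\}$.

If a homeomorphism $h$ of $Y_T$ is close enough to the identity, then $\tau h$
is homotopic to $\tau$, and so $D(hx)=D(x)$ for all $x$. Were $Y_T$ homogeneous,
$D$ would be locally constant by Theorem~\ref{thm:effros}. This is impossible,
because $Y_T$ is connected.
\end{proof}

This proves Theorem~\ref{thm:rec}.

\section{The dual curve: proof of Theorem~\ref{thm:dual}}

\subsection{Notation and the idea of the proof}
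For most of this section, $G$ is a countable torsion-free abelian group of
infinite rank. A \emph{lattice} in $G$ is a free subgroup $F$ such that $G/F$ is
torsion. The dual $\widehat G$ is fibred over the infinite torus $\widehat F$,
with profinite fibre
\[P=\{\chi\in\widehat G:\chi|F=0\}.\]
The idea is to replace this torus by a Menger curve that carries all of its
monodromy.

Restriction identifies $L=\Hom(G,\RR)$ with $\Hom(F,\RR)$. For $v\in L$, let
$\bar v\in\widehat G$ be $v$ modulo $\ZZ$. Put $\La_F=\Hom(F,\ZZ)\le L$. For a
map $f\colon N\to\widehat F$ from a Menger curve, put
\begin{align*}
E_f&=\{(m,v)\in N\times L:\bar v|F=f(m)\},\\
X(G,f)&=\{(m,\chi)\in N\times\widehat G:\chi|F=f(m)\}.
\end{align*}
After a choice of basis of $F$, the first space is the $\ZZ^\NN$-bundle defined
earlier. We call $f$ \emph{full} if $E_f$ is full. Such maps exist by
Lemma~\ref{lem:exist} with $\Gamma$ trivial.

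Write $G$ as the union of a chain $F=F_0\le F_1\le\cdots$ with each $F_j/F$
finite. Each $F_j$ is free, and $X(G,f)$ is the inverse limit of the finite
coverings $X(F_j,f)$ of $N$.

\subsection{The curve depends only on the group}

\begin{claim}\label{claim:indep}
For full $f$, the space $X(G,f)$ is a homogeneous curve. Up to homeomorphism it
does not depend on $F$ or $f$.
\end{claim}

\begin{proof}
Let $\la\in\La_F$ act on $P$ by adding $\bar\la$. The map
$[(m,v),p]\mapsto(m,\bar v+p)$ is a continuous bijection from
$E_f\times_{\La_F}P$ onto $X(G,f)$, hence a homeomorphism. For each
$g\in G\setminus F$ there is $\la\in\La_F$ with $\la(g)\notin\ZZ$. So the
characters $\bar\la$ are dense in $P$, and $X(G,f)$ is a curve. The translations
of $P$ commute with the action, so the curve is homogeneous by
Lemma~\ref{lem:hom}. For fixed $F$, it does not depend on $f$, by
Corollary~\ref{cor:unique}.

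The intersection of two lattices is a lattice. So it remains to compare lattices
$F'\le F$. Let $f'\colon M\to\widehat{F'}$ be full. Consider the curve
$N=X(F,f')$ and its projection $f\colon N\to\widehat F$. Forgetting the
redundant coordinate gives homeomorphisms $E_f\to E_{f'}$ and
$X(G,f)\to X(G,f')$. It therefore suffices to show that $N$ is a Menger curve,
for then $f$ is full.

The curve $N$ is an open image of $E_f$, so it is locally connected. It is an
inverse limit of finite coverings $M_j$ of $M$. Given two paths in $N$, choose
$j$ such that $N\to M_j$ has small fibres. Approximate the projections of the
paths to $M$ by disjoint paths. If the approximation is close enough, the new
paths lift to paths in $M_j$ close to the projections of the original ones. Any
further lifts to $N$ are disjoint and close to the original paths. By
Theorem~\ref{thm:char}, $N$ is a Menger curve.
\end{proof}

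\subsection{Calculating the cohomology group}

\begin{claim}\label{claim:coh}
For full $f$, the group $H^1(X(G,f))$ is the direct sum of a copy of $G$ and a
countable free abelian group.
\end{claim}

\begin{proof}
Write $X=X(G,f)$. For $g\in G$, let $\iota(g)\in H^1(X)$ be the class of the map
$(m,\chi)\mapsto\chi(g)$. Define $\kappa\colon E_f\to X$ by
$\kappa(m,v)=(m,\bar v)$.

Suppose $\iota(g)=0$. Then $\chi(g)=\theta(m,\chi)\bmod\ZZ$ for some map
$\theta\colon X\to\RR$, which is bounded. The function
$v(g)-\theta\kappa(m,v)$ on the connected space $E_f$ takes integer values, so it
is constant. Thus $v(g)$ is bounded on $E_f$. Translating by $\La_F$, we see
that $g=0$. So $\iota$ is injective.

Every loop $\omega$ in $E_f$ gives a homomorphism $d_\omega\colon H^1(X)\to\ZZ$,
the degree along $\kappa\omega$. We show that
\begin{equation}\label{eq:ker}
\iota(G)=\bigcap_\omega\ker d_\omega .
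\end{equation}
On $E_f$ the map $\chi(g)$ lifts to the real function $v(g)$, which gives one
inclusion.

For the other, take a class killed by every $d_\omega$. It is represented by a
map that factors through some $u\colon X(F_j,f)\to\TT$. The map
$E_f\to X(F_j,f)$ induced by $\kappa$ is an open surjection whose fibres are the
orbits of $\La_{F_j}$. Since $E_f$ is connected and locally path connected, the
pullback of $u$ to $E_f$ lifts to a map $\tilde u\colon E_f\to\RR$.

For $\la\in\La_{F_j}$, the difference $\tilde u(m,v+\la)-\tilde u(m,v)$ is an
integer, and by connectedness it does not depend on $(m,v)$. It defines a
continuous homomorphism $\Hom(F_j,\ZZ)\to\ZZ$. Such a homomorphism depends on
finitely many coordinates, so it is evaluation at some $g\in F_j$. Then
$\tilde u(m,v)-v(g)$ is $\La_{F_j}$-invariant, and descends to a continuous real
function on $X(F_j,f)$. Hence $u$ is homotopic to $\chi(g)$. This
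proves~\eqref{eq:ker}.

By~\eqref{eq:ker}, the countable group $H^1(X)/\iota(G)$ embeds in a power of
$\ZZ$. It is therefore free, by the theorem of Baer and Specker~\cite{Fu}, and
the extension splits.
\end{proof}

\subsection{Finishing the proof}
For an arbitrary countable torsion-free abelian group $G$, let
$X_G=X(G\oplus\ZZ^{(\NN)},f)$ for any lattice and any full $f$.
Claim~\ref{claim:coh} gives (1), and with it the forward implication in (2).
Claim~\ref{claim:indep} gives homogeneity and the converse implication.

It remains to make the assignment Borel. Fix $F=\ZZ^{(\NN)}$ and a full map
$f\colon M\to\widehat F$. Let $S$ be the compact space of groups $H$ with
$F\le H\le\QQ^{(\NN)}$. Choosing a maximal independent sequence greedily, we
pass in a Borel way from $G$ to a copy of $G\oplus\ZZ^{(\NN)}$ in $S$.

Let $Z$ be the space of pairs $(H,p)$, where $H\in S$ and
$p\colon\QQ^{(\NN)}/F\to\TT$ is a homomorphism on $H/F$ and vanishes elsewhere.
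Each $p(q)$ ranges over a finite set that depends only on $q$, and the
conditions on $(H,p)$ are closed. So $Z$ is compact and zero-dimensional. The
group $\La_F$ acts continuously on $Z$ by adding $\bar\la$ to $p$ on $H/F$. The
fibre over $H$ is the $\La_F$-space $P$ belonging to $H$. Now apply
Lemma~\ref{lem:assoc}(3).

\section{Consequences}

\subsection{Proof of Corollary~\ref{cor:rec}}
The set of homogeneous continua is analytic by~\cite{Kru}, and the set of curves
is Borel. For $n\ge3$, completeness of both sets follows from
Theorem~\ref{thm:rec}. For $n\le2$ there are at most four homeomorphism types,
by~\cite{HO}. Each homeomorphism type is a Borel subset of the hyperspace, by a
theorem of Ryll-Nardzewski~\cite{RN}.

\subsection{Proof of Corollary~\ref{cor:class}}
By~\cite{PS}, it suffices to reduce isomorphism of countable torsion-free
abelian groups to homeomorphism of homogeneous curves. To remove the effect of
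the free summand in Theorem~\ref{thm:dual}, we tensor with a group of rank one,
as in~\cite{War}. Put
\[G^*=\sum_{p\text{ prime}}\tfrac1pG\ \le\ \QQ\otimes G .\]
We claim that $\bigcap_ppG^*=G$. Clearly $G\subseteq pG^*$ for every $p$. An
element of $pG^*=G+\sum_{q\ne p}\frac pqG$ has finite order prime to $p$ modulo
$G$. If this holds for all $p$, the element lies in $G$.

No non-zero element of a free abelian group is divisible by every prime. Hence
\[G\ \cong\ \bigcap_p\,pH^1(X_{G^*}).\]
So $X_{G^*}$ determines $G$, and by Theorem~\ref{thm:dual} the Borel map
$G\mapsto X_{G^*}$ is the required reduction. The last assertion of the
corollary holds because isomorphism of countable graphs is not Borel.

\section{An equivariant extension theorem: proof of
Proposition~\ref{prop:ext}}\label{sec:ext}

\subsection{The choice of technique}
Homeomorphisms of Menger curves are usually built by matching finer and finer
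partitions; see \cite{And,MOT}, and \cite{PaSo} for a combinatorial treatment.
We follow this method, but we use Theorem~\ref{thm:MOT} to avoid any explicit
construction of matching partitions. For a discrete group, that theorem reduces
the proposition to elementary moves on generating sets. The discrete case then
serves as the inductive step in the general one.

\subsection{Gluing and partitions}

\begin{lemma}\label{lem:glue}
Let $D$ be a finite disjoint union of Menger curves. Let $C^+,C^-\subseteq D$ be
disjoint Cantor sets, thin in each component of $D$, and identify them by a
homeomorphism. Then every component of the quotient is a Menger curve. A thin
set disjoint from $C^+\cup C^-$ remains thin in the quotient.
\end{lemma}

\begin{proof}
The quotient is a locally connected compactum. Let $C$ be the common image of
$C^+$ and $C^-$. Its complement is open and dense, and is homeomorphic to an open
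subset of $D$. So the quotient is one-dimensional by the sum theorem, and has no
non-empty planar open subset. By locality, thin sets off $C$ remain thin.

By Theorem~\ref{thm:char}, it remains to show that $\{x\}$ is thin for $x\in C$.
Let $U$ be a connected open neighbourhood of $x$, and suppose that
$U\setminus\{x\}$ is the disjoint union of open sets $V_1$ and $V_2$. Each
component of the preimage of $U$ stays connected when the preimages $x^\pm$ of
$x$ are removed. So what is left of it maps into $V_1$ or into $V_2$. Since $C$
has no isolated points, the components containing $x^+$ and $x^-$ map into the
same set, say $V_1$. Then $V_1\cup\{x\}$ is open, so $V_2$ is empty.
\end{proof}

\begin{definition}
Let $A$ be thin in a Menger curve $N$. A \emph{partition of $N$ relative to $A$}
is a finite cover by Menger curves $N_v$, called \emph{pieces}, such that:
\begin{itemize}
\item no point lies in three pieces, and two distinct pieces are disjoint or
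meet in a Cantor set;
\item the \emph{seam} $\Sigma=\bigcup_{v\ne w}(N_v\cap N_w)$ is disjoint from
$A$, and $\Sigma\cap N_v$ is thin in $N_v$ for each $v$.
\end{itemize}
\end{definition}

By locality, $B_v=(A\cup\Sigma)\cap N_v$ is thin in $N_v$. If each $N_v$ is
partitioned relative to $B_v$, the resulting pieces form a partition of $N$
relative to $A$. Every non-empty open subset of a piece contains a non-empty
connected open subset of $N$. So, by Lemma~\ref{lem:depth}, a locally connected
bundle over $N$ remains locally connected over each piece, and each piece has
finite depth.

\begin{lemma}\label{lem:part}
Let $A$ be thin in a Menger curve $N$.
\begin{enumerate}
\item There is a thin Cantor set in $N$ disjoint from $A$.
\item There are partitions of $N$ relative to $A$ with arbitrarily small pieces.
\item If $A$ is the union of disjoint compact sets $A_1$ and $A_2$, there is a
partition $\{N_1,N_2\}$ relative to $A$ with $A_i\subseteq N_i$.
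\end{enumerate}
\end{lemma}

\begin{proof}
We use a space of the kind introduced by Laakso~\cite{Laa}. For $n\ge1$ let
$D_n$ be the set of odd multiples of $2^{-n}$. In
$[0,1]\times\{0,1\}^{\{1,2,\dots\}}$, identify $(x,\omega)$ with $(x,\omega')$
if $x\in D_n$ and $\omega,\omega'$ differ only at $n$. This equivalence relation
is closed. The quotient projects to $[0,1]$ with Cantor fibres, so it is a
compactum of dimension at most one.

For a non-degenerate interval $J$, the set $S(J)=\{n:D_n\cap J=\emptyset\}$ is
finite. A \emph{block} over $J$ is the image of
$J\times\{\omega:\omega|S(J)=\eta\}$, for some $\eta$. Blocks are clopen in the
part of the space over $J$. They are connected: the arcs $J\times\{\omega\}$ and
$J\times\{\omega'\}$ are joined by a finite chain of such arcs whenever $\omega$
and $\omega'$ differ at finitely many places, all outside $S(J)$. A short
interval contains at most one point of $D_1\cup\dots\cup D_k$, so blocks over
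short intervals are uniformly small. It follows that every block is locally
connected.

Let $J=[a,b]$ with $a,b$ not dyadic, and let $K$ be a block over $J$. For large
$k$ and $i\in\{0,1\}$, replacing all coordinates of $\omega$ beyond the $k$th by
$i$ gives a well-defined map $K\to K$. These two maps are close to the identity
and have disjoint images. So $K$ is a Menger curve by Theorem~\ref{thm:char}.
The \emph{ends} of $K$, its parts over $a$ and $b$, are thin Cantor sets. Indeed,
a block over $[a,c)$ becomes a block over $(a,c)$ when its end is removed, and
similarly at $b$.

By Theorem~\ref{thm:MOT} we may assume that $N=K$ and that $A$ lies in a proper
clopen subset of the left end. This gives (1). For (2), subdivide $J$ finely at
non-dyadic points, and take those blocks over the closed subintervals that lie
in $K$.

For (3), glue two copies of $N$ along a Cantor set given by (1). By
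Lemma~\ref{lem:glue} the result is a Menger curve, in which $A_1$ in the first
copy and $A_2$ in the second are thin. Theorem~\ref{thm:MOT} identifies it with
$N$ by a homeomorphism that is the identity on $A_1\cup A_2$.
\end{proof}

\subsection{Proposition~\ref{prop:ext} in the case of a discrete group}
\label{ss:discrete}
Suppose $\La$ is discrete. Let $Q$ be a component of $E$, and let $Q'$ be the
component of $E'$ that corresponds to it under $\varphi$. They have the same
stabiliser $\Gamma$, and they are connected principal $\Gamma$-bundles. A
$\Gamma$-equivariant homeomorphism $Q\to Q'$ extends uniquely to a
$\La$-equivariant homeomorphism $E\to E'$.

Identify $A'$ with $A$, and choose a section $\sigma$ of $Q$ over $A$. Then
$\varphi\sigma$ is a section of $Q'$. So it suffices to prove the following.

\begin{claim}
Fix $\Gamma$ and $A$. Any two connected principal $\Gamma$-bundles over Menger
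curves containing $A$ as a thin set, each with a section over $A$, are
isomorphic by a map that is the identity on $A$ and respects the sections.
\end{claim}

\begin{proof}
A \emph{diagram} consists of:
\begin{itemize}
\item a Menger curve $D$ containing pairwise disjoint thin sets
$A,C_1^\pm,\dots,C_l^\pm$, where the $C_j^\pm$ are Cantor sets;
\item homeomorphisms $c_j\colon C_j^+\to C_j^-$ and \emph{labels}
$g_j\in\Gamma$;
\item a locally constant function $a\colon A\to\Gamma$.
\end{itemize}
It presents the bundle obtained from $D\times\Gamma$ by identifying $(x,\gamma)$
with $(c_jx,g_j\gamma)$ for $x\in C_j^+$, together with the section
$x\mapsto(x,a(x))$. Diagrams with any given \emph{data} $(g_1,\dots,g_l;a)$
exist by Lemma~\ref{lem:part}(1). By Theorem~\ref{thm:MOT}, the data determine
the bundle and section up to an isomorphism of the required kind.

Every bundle with a section is presented by a diagram. To see this, take a
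partition relative to $A$ over whose pieces the bundle is trivial. Cut the
intersections of pieces into Cantor sets on which the transition functions are
constant. These sets are the edges of a connected multigraph whose vertices are
the pieces. Choose a spanning tree, and change the trivialisations so that the
transitions along it equal $1$. Gluing the pieces along this tree alone gives a
Menger curve $D$ by Lemma~\ref{lem:glue}. The other edges give the sets
$C_j^\pm$. If the bundle is connected, the labels generate $\Gamma$.

The following moves on data do not change the isomorphism type:
\begin{enumerate}
\item[(a)] permuting the labels, or inverting one;
\item[(b)] deleting or inserting a label equal to $1$;
\item[(c)] replacing $g_i$ by $g_jg_i$, where $i\ne j$;
\item[(d)] replacing $a$ by $g_ja$ on a clopen set $U\subseteq A$.
\end{enumerate}
For (a), rename the sets. For (b), if $g_j=1$, glue $C_j^+$ to $C_j^-$ in $D$
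and use Lemma~\ref{lem:glue}.

For (c) let $O=C_i^-$, and for (d) let $O=U$. By Lemma~\ref{lem:part}(3),
partition $D$ into $D_1$ and $D_2$ so that $D_2$ contains $C_j^+\cup O$ and
$D_1$ contains the rest of the distinguished sets. Form a new Menger curve by
gluing $D_2$ to $D_1$ along $c_j$, instead of along $D_1\cap D_2$. Over $D_2$,
change the fibre coordinate from $\gamma$ to $g_j\gamma$. The transition along
$c_j$ becomes $1$. The two copies of $D_1\cap D_2$ form a new pair of Cantor
sets with label $g_j$. The label or section at $O$ is multiplied on the left by
$g_j$, and nothing else changes. This is a diagram for the same bundle and
section, with the required data.

By (a), (b) and (c), any element of $\Gamma$ can be appended to a generating
list of labels. So any two generating lists are equivalent to their
concatenation. By (a) and (d), the function $a$, which has finitely many values,
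can be made identically $1$. Hence all data with generating labels are
equivalent.
\end{proof}

\subsection{Proof idea in the general case}
Given a partition of $N$, we can transport it to $N'$ by an isomorphism
$E_m\to E'_m$. But the new pieces may have depth greater than $m$, and then
their components in $E'$ need not match those in $E$. Increasing $m$ produces
different pieces, with the same problem.

To break this circle, we first set aside one small Menger curve $S_v\subseteq N'$
for each piece. Only then do we choose $m$, larger than the depths of all the
$S_v$. We transport the partition to the rest of $N'$ and attach $S_v$ to the
$v$th piece. This bounds the depth of that piece by $m$, wherever the piece may
lie.

\subsection{Formal proof in the general case}

\subsubsection{One step}

\begin{lemma}\label{lem:step}
Let $\varphi\colon E|A\to E'|A'$ be as in Proposition~\ref{prop:ext}. Let
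$(N_v)_{v\in V}$ be a partition of $N$ relative to $A$, with seam $\Sigma$. Then
there are a partition $(N'_v)_{v\in V}$ of $N'$ relative to $A'$, with seam
$\Sigma'$, and an equivariant homeomorphism
\[\psi\colon E|(A\cup\Sigma)\to E'|(A'\cup\Sigma')\]
extending $\varphi$, such that:
\begin{enumerate}
\item for each $v$, $\psi$ restricts to a map $E|B_v\to E'|B'_v$ that is
admissible for the bundles $E|N_v$ and $E'|N'_v$;
\item two points lie in the same component of $E$ if and only if their images
under $\psi$ lie in the same component of $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$ such that every $N_v$ has depth at most $n$.

\smallskip
\emph{Phase 1: setting aside the curves $S_v$.}
Take a partition $\{W_0,W_1\}$ of $N'$ relative to $A'$, with $A'\subseteq W_0$.
Choose $k\ge n$ such that $W_0$ has depth at most $k$. Partition $W_1$ relative
to $W_0\cap W_1$ so finely that $E'_k$ is trivial over each piece, and let $W$ be
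one of these pieces.

Apply Lemma~\ref{lem:part}(3) repeatedly to partition $W$ into $W^\circ$ and
pairwise disjoint pieces $S_v$, $v\in V$, in such a way that the $S_v$ meet no
other piece but $W^\circ$. Let $N'_*$ be the union of all the pieces except the
$S_v$. By Lemma~\ref{lem:glue} it is a Menger curve, in which $A'$ and the Cantor
sets $K_v=S_v\cap N'_*$ are thin.

Each sheet of $E'_k$ over $W$ restricts to a connected sheet over $W^\circ$, and
all its intersections with the parts over other pieces lie over $W^\circ$. So
each component of $E'_k$ contains exactly one component of $E'_k|N'_*$. Both
$N'$ and $N'_*$ contain $W_0$, so they have depth at most $k$. By
Lemma~\ref{lem:depth}, the same correspondence of components holds for $E'_m$
whenever $m\ge k$.

\smallskip
\emph{Phase 2: transporting the partition.}
Choose $m\ge k$ such that every $S_v$ has depth at most $m$. The induced map
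$\varphi_m\colon E_m|A\to E'_m|A'$ is admissible, by Lemma~\ref{lem:depth}. So it
induces an equivariant bijection between the components of $E_m$ and those of
$E'_m$.

For each $v$, choose a thin Cantor set $T_v$ in $N_v$ disjoint from $B_v$. Choose
components $Q_v$ of $E_m|N_v$ and $Q'_v$ of $E'_m|S_v$ that lie in corresponding
components of $E_m$ and $E'_m$. Take sections $\sigma_v$ of $Q_v$ over $T_v$ and
$\sigma'_v$ of $Q'_v$ over $K_v$. Let
$\theta_v\colon E_m|T_v\to E'_m|K_v$ be an equivariant homeomorphism that takes
$\sigma_v$ to $\sigma'_v$.

By equivariance, each $\theta_v$ respects the bijection between components. By
Phase~1, the union of $\varphi_m$ and the $\theta_v$ is admissible for $E_m$ and
$E'_m|N'_*$. By Subsection~\ref{ss:discrete}, it extends to an equivariant
homeomorphism $g\colon E_m\to E'_m|N'_*$. Let $h\colon N\to N'_*$ be the
homeomorphism that $g$ covers, and put
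\[N'_v=h(N_v)\cup S_v .\]
The two parts meet in $K_v=h(T_v)$. By Lemma~\ref{lem:glue}, the $N'_v$ form a
partition of $N'$ relative to $A'$, with seam $\Sigma'=h(\Sigma)$.

\smallskip
\emph{Phase 3: comparing components.}
Let $J\le\La/\La_m$ be the stabiliser of $Q'_v$. Since $E'_n$ is trivial over
$S_v$, we have $J\le\La_n/\La_m$. Since $N_v$ has depth at most $n$, the group
$J$ preserves $Q_v$. Therefore
\[Q'_v|K_v=\sigma'_v(K_v)J=g\bigl(\sigma_v(T_v)J\bigr)\subseteq g(Q_v).\]
Translating, we see that every component of $E'_m|S_v$ meets exactly one
component of $E'_m|h(N_v)$. So $g$ induces a bijection between the components of
$E_m|N_v$ and those of $E'_m|N'_v$.

As $\Sigma$ is zero-dimensional, we can lift a section of $E_m|\Sigma$ and its
image under $g$ to sections of $E$ and $E'$. This lifts the restriction of $g$
to an equivariant homeomorphism $E|\Sigma\to E'|\Sigma'$. Let $\psi$ be the union
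of this map and $\varphi$. It induces a restriction of $g$ at level $m$, so (1)
and (2) hold at that level. Finally, $N'_v\supseteq S_v$, so the sets $N_v$,
$N'_v$, $N$ and $N'$ all have depth at most $m$. By Lemma~\ref{lem:depth}, (1)
and (2) hold for $E$ and $E'$.
\end{proof}

\subsubsection{The construction}
At stage $0$, take the partitions of $N$ and $N'$ with a single piece, and put
$\psi_0=\varphi$. After stage $k$ we have partitions of $N$ and $N'$ with the same
index set, and a map $\psi_k$ over $A$ and the seam that is admissible on each
pair of corresponding pieces.

If $k+1$ is odd, partition each piece $N_v$ relative to $B_v$ into pieces of
diameter less than $1/(k+1)$. Apply Lemma~\ref{lem:step} to $E|N_v$, $E'|N'_v$
and the restriction of $\psi_k$. The new seams avoid the old ones, so the
resulting maps combine to a map $\psi_{k+1}$ extending $\psi_k$. If $k+1$ is
even, do the same with the roles of $N$ and $N'$ exchanged.

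\subsubsection{The verification}
A \emph{$k$-cell} of $E$ or $E'$ is a component of its restriction to a piece of
stage $k$. Cells are closed, and each is open in the restriction to its piece.
Every $k$-cell $K$ of $E$ meets the domain of $\psi_k$. By admissibility, there
is a unique $k$-cell $K'$ over the corresponding piece such that
\[\psi_k(K\cap\operatorname{dom}\psi_k)=K'\cap\operatorname{ran}\psi_k .\]
The map $K\mapsto K'$ is an equivariant bijection between the $k$-cells of $E$
and those of $E'$.

Distinct $k$-cells can meet only over the seam. So two $k$-cells meet if and only
if the corresponding cells meet. If a $(k+1)$-cell $K_1$ lies in a $k$-cell
$K_2$, then $K_1'\subseteq K_2'$ by Lemma~\ref{lem:step}(2), and conversely.

Lift a geodesic metric on $N$ to each $E_n$, truncate it at $1$, and sum the
results with weights $2^{-n}$. This gives a complete metric on $E$. Each $E_n$ is
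trivial over all sufficiently small pieces, so the diameters of the $k$-cells
tend to zero uniformly as $k\to\infty$. Metrize $E'$ in the same way.

For $e\in E$, choose $k$-cells $K_k$ containing $e$ with
$K_0\supseteq K_1\supseteq\cdots$. Let $\Phi(e)$ be the unique point of
$\bigcap_kK'_k$. Another choice gives the same point, because the correspondence
preserves intersections. In particular $\Phi(K)\subseteq K'$ for every cell $K$.
The $k$-cells containing $e$ form a neighbourhood of $e$, and each is mapped into
a $k$-cell containing $\Phi(e)$. So $\Phi$ is continuous.

The symmetric definition gives a continuous inverse, and $\Phi$ is equivariant.
If $e\in E|A$, then $\varphi(e)=\psi_k(e)\in K'_k$ for all $k$, so
$\Phi(e)=\varphi(e)$. Thus $\Phi$ is the extension required in
Proposition~\ref{prop:ext}. \qed

\end{document}
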